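# The sharp rate in the local limit of nonlocal quasilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chasseigne and Jakobsen proved that solutions of nonlocal equations with gradient-dependent jumps converge locally uniformly to solutions of second-order quasilinear equations when the Lévy measure concentrates. Their proof gives no rate. For stable-like measures of order $\alpha$ and Lipschitz data, we prove that the error on the whole space is $O\big((2-\alpha)\log\frac1{2-\alpha}\big)$, and that this rate cannot be improved. No convexity or uniform ellipticity is assumed. The rate follows from an error estimate for general Lévy measures. We also extend their comparison and existence theorems to jumps that depend on both position and gradient.

## 1. Introduction

### 1.1. Setting

Let $(E,\mu)$ be a $\sigma$-finite measure space with $E=E_1\sqcup E_2$ and $\mu(E_2)<\infty$. For $x,p\in\mathbb R^N$, let $j(x,p,\cdot):E\to\mathbb R^N$ be measurable, and square integrable on $E_1$. Put
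$$T_q\phi(x;a)=\phi(x+a)-\phi(x)-q\cdot a,$$
$$L_q\phi(x)=\int_{E_1}T_q\phi\big(x;j(x,q,z)\big)\,d\mu+\int_{E_2}\big[\phi(x+j(x,q,z))-\phi(x)\big]\,d\mu ,$$
and $L[\phi](x)=L_{D\phi(x)}\phi(x)$. In the *Lévy case*, $\mu$ is a Lévy measure on $E=\mathbb R^P\setminus\{0\}$ and $E_1=\{0<|z|\le1\}$.

For an $N\times P$ matrix $\tau$, write $\Delta_\tau\phi=\operatorname{tr}(\tau\tau^TD^2\phi)$. Matrices carry the Frobenius norm, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Given an $N\times P$ matrix field $\sigma(x,p)$, we compare the equations
$$F\big(x,v,Dv,L[v]\big)=0\quad\text{in }\mathbb R^N,\tag{NL}$$
$$F\big(x,u,Du,\Delta_{\sigma(x,Du)}u\big)=0\quad\text{in }\mathbb R^N.\tag{Loc}$$
The function $F(x,\lambda,p,\ell)$ is always continuous and nonincreasing in $\ell$.

Solutions are bounded viscosity solutions, as in [CJ, Definition 4.2] and [CIL]. Thus a bounded upper semicontinuous $v$ is a subsolution of (NL) if $F(x,v(x),D\phi(x),L[\phi](x))\le0$ whenever $\phi\in C^2$ is bounded and $v-\phi$ has a global maximum at $x$.

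### 1.2. Previous results

Chasseigne and Jakobsen [CJ] treat $j=j(p,z)$ and $F=F_0(\lambda,p,\ell)-f(x)$. They prove comparison (Theorem 2.1), existence (Theorem 2.3), and locally uniform convergence of (NL) to (Loc) as the measure concentrates (Theorem 2.6). The last proof uses half-relaxed limits and gives no rate. They announce rates for $x$-dependent equations in a sequel. I am not aware that it has appeared, or of any known rate for their class of equations.

For linear problems, Deng, Schilling and Xu [DSX] obtained the optimal Wasserstein rate $2-\alpha$ between stable and Brownian SDEs; see also [S1, S2].

The general error estimates for monotone approximations of nonlinear second-order equations require convexity [K, BJ] or uniform ellipticity [CS]. Degenerate nonconvex equations of order less than two are treated in [BCJ]. The introduction of [ChJ] surveys these methods and some special cases. Kurkinen and Liu [KL] study quantitative stability within the class of local quasilinear equations.

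For comparison, Arisawa [A] allows jumps depending on $(x,p)$ in bounded domains, but only on $x$ in unbounded ones. The papers [JK, BI, GMS, CLLT] treat $x$-dependent jumps or measures without gradient dependence.

### 1.3. New results

Fix $M,K\ge1$, $\gamma>0$ and $\kappa\in(0,1]$. Let $\mathcal X_M$ be the set of functions whose supremum norm and Lipschitz constant are at most $M$. For the error estimates we assume, for all $x,x',\ell,\ell'$, all $|p|,|p'|\le M$ and all $-M\le\lambda'\le\lambda\le M$,
$$F(x,\lambda,p,\ell)-F(x',\lambda',p',\ell')\ge\gamma(\lambda-\lambda')-K\big(|x-x'|+|p-p'|+(\ell-\ell')_+\big),\tag{A1}$$
$$|\sigma(x,p)|\le K,\qquad|\sigma(x,p)-\sigma(x',p')|\le K\big(|x-x'|+|p-p'|^\kappa\big).\tag{A2}$$
So $F$ may be nonconvex, and may be constant in $\ell$ on intervals. The matrix $\sigma$ may vanish or change rank.

Write $\eta=2-\alpha\in(0,\frac12]$. Call a Lévy measure *stable-like of order $\alpha$* if
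$$\Big|\frac12\int_{|z|\le s}z\otimes z\,d\mu-s^\eta I\Big|\le K\eta\quad(0<s\le1),\qquad\mu(\{|z|>1\})\le K\eta .\tag{S}$$
The measure $c_{P,\alpha}|z|^{-P-\alpha}dz$ of the fractional Laplacian satisfies (S), because $c_{P,\alpha}|S^{P-1}|=2P\eta(1+O(\eta))$. So does every measure of the polar form $\eta\,g(s\omega)s^{-1-\alpha}ds\,S(d\omega)$, where $\int\omega\otimes\omega\,dS=2I$ and $g\ge0$ is bounded with $g(z)=1+O(|z|)$. This includes tempered, nonsymmetric and cylindrical stable measures.

**Theorem 1 (rate).** *In the Lévy case, assume (A1), (A2), (S), and*
$$|j(x,p,z)-\sigma(x,p)z|\le K|z|^2\qquad(|z|\le1,\ |p|\le M).$$
*If $v\in\mathcal X_M$ solves (NL) and $u\in\mathcal X_M$ solves (Loc), then*
$$\|v-u\|_{L^\infty(\mathbb R^N)}\le C\Big((2-\alpha)\log\frac1{2-\alpha}\Big)^{\max\{\kappa,\,1/2\}},$$
*where $C$ depends only on $N,P,M,K,\gamma,\kappa$.*

In the setting of [CJ] with $f$ bounded and Lipschitz, membership in $\mathcal X_M$ is automatic, with $M$ independent of $\alpha$ [CJ, Corollary 2.2 and Theorem 2.6].

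In particular, consider $v-L[v]=f$ with $j=\sigma(p)z$ and the measure of the fractional Laplacian. The three model operators of [CJ] give the following errors.

| Limit operator | $\sigma(p)$ | Error |
|---|---|---|
| $\infty$-Laplacian | $p$ (with $P=1$) | $O(\eta\log\frac1\eta)$ |
| Mean curvature of a graph | $\langle p\rangle^{-1/2}\big(I-\langle p\rangle^{-2}p\otimes p\big)^{1/2}$ | $O(\eta\log\frac1\eta)$ |
| $m$-Laplacian, $m\ge4$ | $\lvert p\rvert^{\frac{m-2}2}\big(I+(\sqrt{m-1}-1)\frac{p\otimes p}{\lvert p\rvert^2}\big)$ | $O(\eta\log\frac1\eta)$ |

For $2<m<4$ the last bound holds with the exponent $\max\{\frac{m-2}2,\frac12\}$.

**Theorem 2 (sharpness).** *There are $\sigma\in C_c^\infty(\mathbb R^2;\mathbb R^2)$, a bounded Lipschitz $f$ on $\mathbb R^2$, and $c>0$ with the following property. Let $P=1$, $j=\sigma(p)z$ and $d\mu=c_{1,\alpha}|z|^{-1-\alpha}dz$. For all $\alpha$ close to $2$, the solutions of $v_\alpha-L[v_\alpha]=f$ and $u-\Delta_{\sigma(Du)}u=f$ satisfy*
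$$\|v_\alpha-u\|_\infty\ge c\,(2-\alpha)\log\frac1{2-\alpha}.$$

Theorem 1 follows from an estimate for general measures. In the Lévy case the basic choice below is $\zeta(z)=z$.

**Theorem 3 (general estimate).** *Assume (A1) and (A2). Let $\zeta\in L^2(E_1;\mathbb R^P)$ with $|\zeta|\le1$. Let $0<\varepsilon\le\frac12$, $\theta=\varepsilon^{1/\kappa}$ and $0<h\le\theta^4$. Put*
$$\Sigma(s)=\frac12\int_{\{|\zeta|\le s\}}\zeta\otimes\zeta\,d\mu,\qquad e(x,p,z)=j(x,p,z)-\sigma(x,p)\zeta(z).$$
*Suppose that*
$$|\Sigma(h)-I|\le\varepsilon,\qquad\mu(E_2)\le\varepsilon,\tag{H1}$$
$$\int_{E_1}\min\{|e|,|e|^2/\varepsilon\}\,d\mu\le\varepsilon\qquad(x\in\mathbb R^N,\ |p|\le M),\tag{H2}$$
$$\int_{\{|\zeta|>h\}}|\zeta|^2d\mu+\int_h^1\Big|\Sigma(s)-\frac{\operatorname{tr}\Sigma(s)}{\operatorname{tr}\Sigma(h)}\Sigma(h)\Big|\frac{ds}s\le\theta.\tag{H3}$$
*If $v\in\mathcal X_M$ is a subsolution of (NL) and $u\in\mathcal X_M$ is a supersolution of (Loc), then $v-u\le C\varepsilon$. If instead $v$ is a supersolution and $u$ a subsolution, then $u-v\le C\varepsilon$. Here $C=C(N,P,M,K,\gamma,\kappa)$.*

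For example, let $j=\sigma z$, and let $\mu$ be supported in $\{|z|\le h\}$ with $\int z\otimes z\,d\mu=2I$. Then the error is $O(h^{\kappa/4})$.

Theorem 2 shows sharpness for the class $\kappa=1$ in Theorem 1. I do not claim that the other exponents are optimal, or that the logarithm is needed for each operator in the table.

Section 6 contains a secondary result, Theorem 4. It extends the comparison and existence theorems of [CJ] to $x$-dependent equations, and gives Lipschitz bounds for them when $\gamma$ is large.

**Method.** In a doubling argument at scale $\varepsilon$, discarding jumps of total variance $\theta$ costs $\theta/\varepsilon$. This leads only to a rate $\sqrt\theta$. We instead write these jumps as a sum of Laplacians of correctors, one for each dyadic scale $s_n$. Each corrector has its own frozen gradient $p_n$. A shift in the doubling penalty forces $p_n$ to lie within $O(s_n)$ of the gradient at the contact point, which is exactly the accuracy needed at that scale.

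The correctors are in the spirit of Evans' perturbed test functions [E1], and the shift was suggested by the Bernstein-type estimate in his adjoint method [E2]. We also use sup-convolutions [CIL], the usual coupling of jumps [JK, BI], and mollification as in [K].

## 2. Pointwise inequalities

The first lemma is standard; compare [A, BI].

**Lemma 1.** *Let $v$ be a subsolution of (NL), and suppose $T_qv(y;a)\le c|a|^2$ for all $a$. Then $L_qv(y)\in[-\infty,\infty)$, and $F(y,v(y),q,\ell)\le0$ for every real $\ell\ge L_qv(y)$. The symmetric statement holds for supersolutions.*

*Proof.* Let $\Pi(y+a)=v(y)+q\cdot a+c|a|^2$. Choose uniformly bounded continuous $w_k\downarrow v$, and smooth $v_k$ with $0\le v_k-\min\{w_k,\Pi\}\le k^{-2}$. Let $\chi_k$ be a smooth cutoff equal to $1$ on $B_{1/k}(y)$ and supported in $B_{2/k}(y)$.

The functions $\phi_k=\chi_k\Pi+(1-\chi_k)v_k$ are uniformly bounded and converge pointwise to $v$. They satisfy $v\le\phi_k\le\Pi+|\cdot-y|^2$, so they touch $v$ at $y$ with gradient $q$. Fatou's lemma gives $\limsup_k L[\phi_k](y)\le L_qv(y)$. Test with $\phi_k$ and use the continuity and monotonicity of $F$. ∎

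Until the end of the proof of Theorem 3, we assume its hypotheses, with $v$ a subsolution and $u$ a supersolution. Constants $C$ depend only on $N,P,M,K,\gamma,\kappa$. By (H1) and (H3), $\int_{E_1}|\zeta|^2d\mu\le C$.

Define
$$\overline v(x)=\sup_y\Big\{v(y)-\frac{|x-y|^2}{2\varepsilon}\Big\},\qquad\underline u(x)=\inf_y\Big\{u(y)+\frac{|x-y|^2}{2\varepsilon}\Big\}.$$
These functions lie in $\mathcal X_M$ and are within $M^2\varepsilon/2$ of $v$ and $u$. Both $\overline v+|x|^2/2\varepsilon$ and $-\underline u+|x|^2/2\varepsilon$ are convex. By Alexandrov's theorem, $\overline v$ and $\underline u$ have second-order Taylor expansions almost everywhere. Put
$$A_\tau w(x)=\int_{E_1}T_{Dw(x)}w(x;\tau\zeta)\,d\mu .$$

**Lemma 2.** *For almost every $x$, the following hold for every $N\times P$ matrix $\tau$.*

*(i) With $q=D\overline v(x)$ and $y=x+\varepsilon q$,*
$$F\Big(y,v(y),q,\ A_\tau\overline v(x)+C\varepsilon+\frac C\varepsilon|\tau-\sigma(y,q)|^2\Big)\le0 .$$

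*(ii) With $q=D\underline u(x)$ and $y=x-\varepsilon q$,*
$$F\Big(y,u(y),q,\ \Delta_\tau\underline u(x)-\frac1\varepsilon|\tau-\sigma(y,q)|^2\Big)\ge0 .$$

*Proof.* Take $x$ where both Taylor expansions exist, and write $\sigma=\sigma(y,q)$.

(i) The supremum defining $\overline v(x)$ is attained at $y$. Also $v(y+a)\le\overline v(x+b)+|\varepsilon q+a-b|^2/2\varepsilon$. Hence
$$T_qv(y;a)\le T_q\overline v(x;b)+\frac{|a-b|^2}{2\varepsilon}\qquad\text{for all }a,b.\tag{1}$$
Taking $b=a$ shows that Lemma 1 applies at $y$.

Now take $b=\tau\zeta$ in (1). Use $a=j(y,q,z)$ where $|e|\le\varepsilon$, and $a=\sigma\zeta$ elsewhere. Since $T_qv(y;\cdot)$ is $2M$-Lipschitz, in both cases
$$T_qv(y;j)\le T_q\overline v(x;\tau\zeta)+\frac{|\tau-\sigma|^2|\zeta|^2}\varepsilon+2M\min\{|e|,|e|^2/\varepsilon\}.$$
Integrate over $E_1$ and use (H2). The integral over $E_2$ in $L_qv(y)$ is at most $2M\varepsilon$. Lemma 1 gives (i).

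(ii) In the same way, $T_qu(y;a)\ge T_q\underline u(x;b)-|a-b|^2/2\varepsilon$. For $\delta>0$ let $X=D^2\underline u(x)-\delta I<I/\varepsilon$. Define a symmetric matrix $Y$ by
$$a\cdot Ya=\max_b\big\{b\cdot Xb-|a-b|^2/\varepsilon\big\}.$$
The maximizer $b=(I-\varepsilon X)^{-1}a$ is linear in $a$. Hence $T_qu(y;a)\ge\frac12a\cdot Ya$ for small $a$, and so $F(y,u(y),q,\operatorname{tr}(\sigma^TY\sigma))\ge0$.

Applying the definition of $Y$ column by column gives
$$\operatorname{tr}(\sigma^TY\sigma)\ge\operatorname{tr}(\tau^TX\tau)-|\tau-\sigma|^2/\varepsilon .$$
Use the monotonicity of $F$ and let $\delta\to0$. ∎

## 3. The long jumps as a sum of Laplacians

Write $\Sigma=\Sigma(h)$, so that $\frac12I\le\Sigma\le\frac32I$. Let $\mathcal D=\operatorname{tr}(\Sigma D^2)$ on $\mathbb R^P$. For $k\in L^1(\mathbb R^P)$ such that $\mathcal Dk$ is a finite measure, define
$$\|k\|_s=\int\Big(1+\frac{|\xi|}s\Big)\Big(|k(\xi)|\,d\xi+s^2\,|\mathcal Dk|(d\xi)\Big).$$
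Let $\nu$ be the image under $\zeta$ of the restriction of $\mu$ to $\{|\zeta|>h\}$. Put $s_n=2^{-n}$ for $n\ge0$.

**Lemma 3.** *There are kernels $k_n$ with $\sum_n\|k_n\|_{s_n}\le C\theta$ such that*
$$\Big|\int T_{D\psi(0)}\psi(0;z)\,d\nu(z)-\sum_n\int k_n\,\mathcal D\psi\,d\xi\Big|\le C\theta\|\psi\|_\infty$$
*for every smooth $\psi$ that is bounded together with its derivatives.*

*Proof.* Let $g_t$ be the Gaussian kernel of $e^{t\mathcal D}$, and put
$$G_{t,z}=g_t(\cdot-z)-g_t+z\cdot Dg_t .$$
From $\psi=g_1*\psi-\int_0^1g_t*\mathcal D\psi\,dt$ we get
$$T_{D\psi(0)}\psi(0;z)=\int G_{1,z}\,\psi\,d\xi-\int_0^1\!\!\int G_{t,z}\,\mathcal D\psi\,d\xi\,dt .$$
We have $\|G_{1,z}\|_{L^1}\le C|z|^2$, and $\int|z|^2d\nu\le\theta$ by (H3). So the first term contributes at most $C\theta\|\psi\|_\infty$.

It remains to decompose $\int\!\int_0^1G_{t,z}\,dt\,d\nu$. By scaling,
$$\|D^ig_t(\cdot-a)\|_{\sqrt t}\le Ct^{-i/2}\qquad(|a|\le\sqrt t,\ 0\le i\le3).\tag{2}$$
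We split the integral into five kinds of pieces and assign a scale to each.

1. The kernel $k_z=\int_0^{|z|^2}(g_t(\cdot-z)-g_t)\,dt$ has scale $|z|$. Since
$$\mathcal Dk_z=g_{|z|^2}(\cdot-z)-g_{|z|^2}-\delta_z+\delta_0,$$
we have $\|k_z\|_{|z|}\le C|z|^2$.

2. For $t<|z|^2$, the kernel $z\cdot Dg_t$ has scale $\sqrt t$ and norm at most $C|z|t^{-1/2}$. The integral of this bound in $t$ is at most $C|z|^2$.

3. For $|z|^2\le t\le1$, the kernel $G_{t,z}-\frac12z\cdot D^2g_t\,z$ has scale $\sqrt t$. By Taylor's formula and (2), its norm is at most $C|z|^3t^{-3/2}$. The integral in $t$ is again at most $C|z|^2$.

After integration against $\nu$, these three kinds have total norm at most $C\theta$. What remains is
$$\int_{h^2}^1\operatorname{tr}\big[(\Sigma(\sqrt t)-\Sigma)D^2g_t\big]\,dt .$$
Write $\Sigma(s)-\Sigma=Q(s)+c(s)\Sigma$, where
$$Q(s)=\Sigma(s)-\frac{\operatorname{tr}\Sigma(s)}{\operatorname{tr}\Sigma}\Sigma,\qquad c(s)=\frac1{2\operatorname{tr}\Sigma}\int_{|z|\le s}|z|^2d\nu .$$

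4. The kernel $\operatorname{tr}[Q(\sqrt t)D^2g_t]$ has scale $\sqrt t$ and norm at most $C|Q(\sqrt t)|/t$. By (H3), the total is at most $C\theta$.

5. Since $\mathcal Dg_t=\partial_tg_t$, Fubini's theorem gives
$$\int_{h^2}^1c(\sqrt t)\,\mathcal Dg_t\,dt=\frac1{2\operatorname{tr}\Sigma}\int|z|^2\big(g_1-g_{|z|^2}\big)\,d\nu .$$
Give $g_1$ scale $1$ and $g_{|z|^2}$ scale $|z|$. By (2), the total norm is at most $C\theta$.

Let $-k_n$ be the integral of all pieces whose scale lies in $(s_n/2,s_n]$. For $s$ in this interval, $\|\cdot\|_{s_n}\le4\|\cdot\|_s$. The triangle inequality finishes the proof. ∎

## 4. The error estimates

### Proof of Theorem 3

It suffices to prove the first assertion. The second follows by passing to
$$-v,\quad-u,\quad-F(x,-\lambda,-p,-\ell),\quad j(x,-p,z),\quad\sigma(x,-p),$$
which satisfy the same hypotheses.

**Step 1. Smoothing and correctors.** Put
$$\Lambda=\varepsilon/\theta\ge1,\qquad r=\varepsilon\theta .$$
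Extend $\sigma$ from $\{|p|\le M\}$ by projection onto this ball, and mollify it in $p$ at scale $\theta$. The result $\tilde\sigma$ satisfies $|\tilde\sigma|\le K$, and $|\tilde\sigma-\sigma|\le K\varepsilon$ for $|p|\le M$. Moreover,
$$|\tilde\sigma(x,p)-\tilde\sigma(x',p')|\le K|x-x'|+C\Lambda|p-p'|.\tag{3}$$

Let $\rho$ be the standard even mollifier supported in $B_r$. Set $V=\overline v*\rho$ and $U=\underline u*\rho$. These functions lie in $\mathcal X_M$ and are within $C\varepsilon$ of $v$ and $u$. Also $|D^2V|\le C/r$.

Let $\theta_n=\|k_n\|_{s_n}$. Choose a finite set of indices with $\theta_n>0$ such that the omitted $\theta_n$ have sum at most $r\theta$. All sums below run over this set, which may be empty. Note that
$$\sum\theta_n\le C\theta,\qquad\Lambda\sum\theta_n\le C\varepsilon .$$
Define
$$W_n(y,\tau)=\int V(y+\tau\xi)\,k_n(\xi)\,d\xi,\qquad Z_n(y,\tau)=\int V(y+\tau\xi)\,(\mathcal Dk_n)(d\xi).$$
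The definition of the norm gives $|W_n|\le M\theta_n$ and
$$|W_n(y,\tau)-W_n(y',\tau')|+s_n^2|Z_n(y,\tau)-Z_n(y',\tau')|\le M\theta_n\big(|y-y'|+s_n|\tau-\tau'|\big).\tag{4}$$
Integration by parts, justified with a cutoff, gives
$$Z_n(y,\tau)=\int k_n(\xi)\,\mathcal D_\xi[V(y+\tau\xi)]\,d\xi=\Delta_{\tau\Sigma^{1/2}}\big[W_n(\cdot,\tau)\big](y).\tag{5}$$
Apply Lemma 3 to $\psi(\xi)=V(y+\tau\xi)$ with $|\tau|\le K$. The omitted indices contribute at most $r\theta\cdot C/r$. Therefore
$$\Big|\int_{\{|\zeta|>h\}}T_{DV(y)}V(y;\tau\zeta)\,d\mu-\sum Z_n(y,\tau)\Big|\le C\theta.\tag{6}$$

**Step 2. The auxiliary function.** Fix $x_0\in\mathbb R^N$ and put $\delta=\theta/\langle x_0\rangle$. Consider the following function of $x,x',y_n,a_n,p_n\in\mathbb R^N$:
$$\begin{aligned}\Phi={}&V(x)-U(x')-\frac1{2\varepsilon}\Big|x-x'-\Lambda\sum\theta_np_n\Big|^2-\delta\langle x\rangle\\&+\sum\Big\{W_n\big(y_n,\tilde\sigma(a_n,p_n)\big)-\frac{\theta_n}2\Big(\frac{|y_n-x|^2}{\Lambda s_n^2}+\Lambda|a_n-x|^2+\Lambda|p_n|^2\Big)\Big\}.\end{aligned}$$
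It is continuous and tends to $-\infty$ at infinity. From now on the variables denote a maximum point.

Compare with the point where $x=x'=y_n=a_n=x_0$ and $p_n=0$. This gives
$$V(x)-U(x')\ge v(x_0)-u(x_0)-C\varepsilon.\tag{7}$$
Put
$$q=\frac1\varepsilon\Big(x-x'-\Lambda\sum\theta_np_n\Big),\qquad\tau=\tilde\sigma(x,q),\qquad\tau_n=\tilde\sigma(a_n,p_n).$$
Varying $x'$ gives $q=DU(x')$, so $|q|\le M$.

If the sum of a smooth function and a Lipschitz function has a maximum at a point, then the gradient of the first is bounded there by the Lipschitz constant of the second. We apply this in each variable, with $W_n$ as the Lipschitz part. By (3) and (4):

- variation of $p_n$ gives $\Lambda\theta_n|q-p_n|\le C\Lambda\theta_ns_n$;
- variation of $a_n$ gives $\Lambda\theta_n|a_n-x|\le C\theta_ns_n$;
- variation of $y_n$ gives $\theta_n|y_n-x|/(\Lambda s_n^2)\le M\theta_n$.

In particular $|p_n|\le C$. Using (3) again, we obtain
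$$|x-x'|\le C\varepsilon,\qquad|y_n-x|\le C\Lambda s_n^2,\qquad|\tau_n-\tau|\le C\Lambda s_n.\tag{8}$$
By (4), it follows that
$$\sum|Z_n(y_n,\tau_n)-Z_n(x,\tau)|\le C\Lambda\sum\theta_n\le C\varepsilon.\tag{9}$$

**Step 3. The second-order condition.** Keep $a_n,p_n$ fixed. For $\xi\in\mathbb R^P$, move the other variables to
$$x+\tau\Sigma^{1/2}\xi,\qquad x'+\tau\xi,\qquad y_n+\tau_n\Sigma^{1/2}\xi .$$
Then $\Phi$ is smooth in $\xi$, and its Laplacian at $\xi=0$ is nonpositive. By (5),
$$\begin{aligned}&\Delta_{\tau\Sigma^{1/2}}V(x)+\sum Z_n(y_n,\tau_n)-\Delta_\tau U(x')\\&\qquad\le\frac{|\tau(\Sigma^{1/2}-I)|^2}\varepsilon+C\delta+\sum\theta_n\Big(\frac{|(\tau_n-\tau)\Sigma^{1/2}|^2}{\Lambda s_n^2}+\Lambda|\tau\Sigma^{1/2}|^2\Big).\end{aligned}$$
By (H1) and (8), the right side is at most $C\varepsilon$. Combining this with (9) and (6),
$$\Delta_{\tau\Sigma^{1/2}}V(x)+\int_{\{|\zeta|>h\}}T_{DV(x)}V(x;\tau\zeta)\,d\mu\le\Delta_\tau U(x')+C\varepsilon.\tag{10}$$

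**Step 4. The gradients are nearly constant near the maximum.** Let $R=(1+K)r$. We claim that
$$|D\overline v-q|\le C\theta\ \text{ a.e. in }B_R(x),\qquad|D\underline u-q|\le C\theta\ \text{ a.e. in }B_R(x').\tag{11}$$

Translate $x$ and all $y_n,a_n$ by the same $\xi\in\mathbb R^N$. By (3) and (4), $\sum W_n$ changes by at most $C\theta|\xi|$. Separately, translate $x'$ alone. Maximality gives
$$T_qV(x;\xi)\le\frac{|\xi|^2}{2\varepsilon}+C\theta|\xi|,\qquad T_qU(x';\xi)\ge-\frac{|\xi|^2}{2\varepsilon}.\tag{12}$$

The function $w(\xi)=\overline v(x+\xi)-V(x)-q\cdot\xi+|\xi|^2/2\varepsilon$ is convex. For some constant $c\in[0,1]$,
$$(w*\rho)(\xi)=T_qV(x;\xi)+\frac{|\xi|^2+cr^2}{2\varepsilon}.$$
Jensen's inequality, (12) and $r/\varepsilon=\theta$ give $w\le w*\rho\le C\theta r$ on $B_{4R}$.

Since $(w*\rho)(0)\ge0$, there is $\xi_0\in B_r$ with $w(\xi_0)\ge0$. For $\xi\in B_{2R}$, convexity then gives
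$$w(\xi)\ge2w(\xi_0)-w(2\xi_0-\xi)\ge-C\theta r.$$
A convex function with $|w|\le C\theta r$ on $B_{2R}$ is $C\theta$-Lipschitz on $B_R$. Since $R/\varepsilon\le C\theta$, the first half of (11) follows. The same argument applied to $-\underline u$ gives the second half.

**Step 5. The short jumps.** We have $h\le r$ and $D^3V=D^2\rho*(D\overline v-q)$. So (11) gives $|D^3V|\le C\theta/r^2$ on $B_{Kh}(x)$. By Taylor's formula,
$$\Big|\int_{\{|\zeta|\le h\}}T_{DV(x)}V(x;\tau\zeta)\,d\mu-\Delta_{\tau\Sigma^{1/2}}V(x)\Big|\le\frac{Ch\theta}{r^2}\le\frac{C\theta^3}{\varepsilon^2}\le C\varepsilon .$$
Together with (10), this yields
$$A_\tau V(x)\le\Delta_\tau U(x')+C\varepsilon.\tag{13}$$

**Step 6. Return to the equations.** The integrand of $A_\tau\overline v$ is at least $-|\tau\zeta|^2/2\varepsilon$. Hence Tonelli's theorem gives $A_\tau V=\rho*A_\tau\overline v$.

The second difference quotients of $\underline u$ are bounded above. Hence Fatou's lemma gives $\Delta_\tau U\le\rho*\Delta_\tau\underline u$, where the Hessian on the right is the pointwise one.

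We can therefore choose $x_1\in B_r(x)$ and $x_2\in B_r(x')$, outside the null sets in Lemma 2 and (11), such that
$$A_\tau\overline v(x_1)\le A_\tau V(x),\qquad\Delta_\tau\underline u(x_2)\ge\Delta_\tau U(x').$$
Put $q_1=D\overline v(x_1)$, $q_2=D\underline u(x_2)$, $\hat x_1=x_1+\varepsilon q_1$ and $\hat x_2=x_2-\varepsilon q_2$. By (8), (11) and (A2), for $i=1,2$,
$$|\hat x_i-x|\le C\varepsilon,\qquad|q_i-q|\le C\theta,\qquad|\sigma(\hat x_i,q_i)-\tau|\le C(\varepsilon+\theta^\kappa)\le C\varepsilon .$$
Let $\ell=\Delta_\tau U(x')$. Lemma 2 and (13) give
$$F\big(\hat x_1,v(\hat x_1),q_1,\ell+C\varepsilon\big)\le0\le F\big(\hat x_2,u(\hat x_2),q_2,\ell-C\varepsilon\big).$$
By (A1), $v(\hat x_1)-u(\hat x_2)\le C\varepsilon$. Hence $V(x)-U(x')\le C\varepsilon$, and (7) gives $v(x_0)-u(x_0)\le C\varepsilon$. Since $x_0$ was arbitrary, Theorem 3 is proved. ∎

### Proof of Theorem 1

We may assume that $\eta$ is small, since $|v-u|\le2M$. Put $\beta=\eta\log(1/\eta)$ and $h=\eta^{4/\kappa}$. Then $1-h^\eta\le C\beta$, so (S) gives
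$$\Big|\frac12\int_{|z|\le h}z\otimes z\,d\mu-I\Big|+\int_{h<|z|\le1}|z|^2d\mu+\mu(E_2)\le C\beta.\tag{14}$$
We apply Theorem 3 in two ways, with a large constant $C_1$. In both, $\varepsilon\ge\eta$, so $h\le\theta^4$, and (H1) follows from (14).

First take $\zeta(z)=z$, $\theta=C_1\beta$ and $\varepsilon=\theta^\kappa$. By (S), the matrix in (H3) has norm at most $C\eta$. So the left side of (H3) is at most $C\beta+C\eta\log(1/h)\le C\beta$. The left side of (H2) is at most
$$\frac{K^2h^2}\varepsilon\int_{|z|\le h}|z|^2d\mu+K\int_{h<|z|\le1}|z|^2d\mu\le C\beta .$$
For $C_1$ large, Theorem 3 gives $\|v-u\|_\infty\le C\beta^\kappa$.

Next take $\zeta(z)=z\mathbf 1_{\{|z|\le h\}}$ and $\varepsilon=C_1\beta^{1/2}$. The left side of (H3) vanishes. The left side of (H2) is at most $\varepsilon^{-1}\int_{E_1}|e|^2d\mu\le C\beta/\varepsilon$, which is at most $\varepsilon$ for $C_1$ large. Theorem 3 gives $\|v-u\|_\infty\le C\beta^{1/2}$. ∎

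## 5. Sharpness: proof of Theorem 2

In the example, the jumps are tangent to circular level sets. A tangential jump of length $z$ changes the radius by an amount of order $z^2$. The radial variable thus sees a nonlocal operator of order close to one and strength $\eta$. Such an operator produces a logarithm at a kink, as in the vanishing half-Laplacian estimate of Droniou and Imbert [DI].

In this section $r=|x|$, and we identify radial functions with their profiles.

**The data.** Choose $0\le b\in C_c^\infty((0,\infty))$ with $b(s)=s^{-1/2}$ on $[1,4]$. Put
$$\sigma(p)=b(|p|)\frac{p^\perp}{|p|},\qquad H(s)=s\,b(s)^2 .$$
Then $H=1$ on $[1,4]$.

Choose a nondecreasing $\phi$ that is constant on $[0,\frac12]$ and on $[2,\infty)$, is smooth except at $1$, and satisfies
$$\phi(r)=2(r-1)+(r-1)_+\qquad\text{on }[\tfrac34,\tfrac54].$$
Let $f=\phi-H(\phi')/r$. Near $r=1$ this equals $\phi-1/r$, so $f$ is bounded and Lipschitz.

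**The local solution is $u=\phi$.** For $r\ne1$ we have $\Delta_{\sigma(Du)}u=H(\phi')/r$, so the equation holds classically. On the unit circle the kink is convex, so no test function touches $u$ from above.

Suppose $\varphi$ touches $u$ from below on the circle, say at $(1,0)$. Restricting to the ray gives $\varphi_1\in[2,3]$. Restricting to the circle gives $\varphi_2=0$ and $\varphi_{22}\le\varphi_1$. Hence
$$\Delta_{\sigma(D\varphi)}\varphi=b(\varphi_1)^2\varphi_{22}\le1=u-f$$
at that point. This is the supersolution inequality.

**The nonlocal operator on radial functions.** Let $\psi$ be bounded, Lipschitz and nondecreasing, and smooth near a point $r\in[\frac12,2]$. Put $t=\sqrt{r^2+z^2}-r$. By scaling,
$$L[\psi]=b(\psi'(r))^\alpha\,c_{1,\alpha}\int_{\mathbb R}\big[\psi(r+t)-\psi(r)\big]\frac{dz}{|z|^{1+\alpha}} .$$
For $|z|\le1$ we have $z^2/5\le t\le z^2$ and $t=z^2/(2r)+O(z^4)$. Also $c_{1,\alpha}=\eta(1+O(\eta))$ and $b^\alpha=b^2+O(\eta)$ uniformly. Therefore
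$$L[\psi]=\frac{H(\psi')}r+b(\psi')^\alpha\,\mathcal R\psi+O(\eta),\tag{15}$$
where
$$\mathcal R\psi(r)=c_{1,\alpha}\int_{-1}^1\big[\psi(r+t)-\psi(r)-\psi'(r)t\big]\frac{dz}{|z|^{1+\alpha}} .$$
The error term in (15) depends on $\psi$ only through its oscillation and Lipschitz constant.

The operator $\mathcal R$ is linear, and $|\mathcal Rw|\le C\eta\|w''\|_\infty$ for smooth $w$. Let $k(r)=(r-1)_+$. Then $\phi-k$ is smooth with bounded second derivative. By convexity, $\mathcal Rk\ge0$ for $r\ne1$.

Put $d=\eta^{1/3}$. If $1-2d\le r<1$ and $\sqrt{20d}\le|z|\le1$, then $k(r+t)\ge z^2/10$. So for these $r$ and small $\eta$,
$$\mathcal Rk(r)\ge\frac{c_{1,\alpha}}5\int_{\sqrt{20d}}^1z^{\eta-1}dz\ge\frac1{40}\,\eta\log\frac1\eta.\tag{16}$$

**A subsolution.** Fix $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$ and $\max\chi=1$. Set
$$a=\frac1{160}\eta\log\frac1\eta,\qquad w(r)=a\,\chi\Big(\frac{1-r}d\Big),\qquad\psi=\phi+w-C_1\eta .$$
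Both $\|w'\|_\infty$ and $\|w''\|_\infty$ tend to zero with $\eta$. So for small $\eta$, on the support of $w$ we have $\psi'\in[1,4]$ and $b(\psi')^\alpha\ge\frac14$. In particular $H(\psi')=H(\phi')$ for all $r\ne1$.

For $r\in[\frac12,2]\setminus\{1\}$, (15) gives
$$\psi-L[\psi]-f\le w-b(\psi')^\alpha\,\mathcal Rk-C_1\eta+C\eta ,$$
with $C$ independent of $C_1$. By (16), $w\le b(\psi')^\alpha\mathcal Rk$. So the right side is nonpositive if $C_1\ge C$.

For $r\notin[\frac12,2]$ we have $\sigma(D\psi)=0$, and $\psi-L[\psi]-f=-C_1\eta$. At $r=1$ no test function touches $\psi$ from above.

Thus $\psi$ is a viscosity subsolution. Comparison ([CJ, Theorem 2.1], or Theorem 4 below) gives $v_\alpha\ge\psi$. Hence $\sup(v_\alpha-u)\ge a-C_1\eta$, which proves Theorem 2. ∎

## 6. Comparison and existence with dependence on $x$

In this section we drop (A1) and (A2). Assume instead that there is $K_0\ge0$ such that, for every $R$, the following hold with constants $C_R,\gamma_R>0$ and a modulus $\omega_R$.

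**(W1)** For all $x,y$ and all $|p|,|q|\le R$, we have $\|j(x,p,\cdot)\|_{L^2(E_1)}\le C_R$. The function $d=|j(x,p,\cdot)-j(y,q,\cdot)|$ satisfies
$$\|d\|_{L^2(E_1)}+\|\min\{1,d\}\|_{L^1(E_2)}\le K_0|x-y|+\omega_R(|p-q|).$$

**(W2)** $F$ is uniformly continuous where $|\lambda|,|p|,|\ell|\le R$. For all $x,p,\ell$, the function $F-\gamma_R\lambda$ is nondecreasing in $\lambda\in[-R,R]$. For $|\lambda|\le R$, $s\ge0$ and all $x,y,p,\ell$,
$$F(y,\lambda,p,\ell)-F(x,\lambda,p,\ell+K_0s)\le\omega_R\big(|x-y|(1+|p|)+s\big).$$

The hypotheses of [CJ, Theorem 2.1] imply (W1) and (W2) with $K_0=0$. For the $E_2$ term, use dominated convergence and compactness of the ball $\{|p|\le R\}$. Their condition (F5) implies the extra hypothesis in (b) below.

**Theorem 4.** *Assume (W1) and (W2).*

*(a) Every subsolution of (NL) lies below every supersolution.*

*(b) Suppose there are constants $c_-\le c_+$ with $F(x,c_-,0,0)\le0\le F(x,c_+,0,0)$ for all $x$. Then (NL) has a unique bounded continuous solution, and it lies between $c_-$ and $c_+$.*

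*(c) Suppose also that $\|j(x,p,\cdot)-j(y,p,\cdot)\|_{L^1(E_2)}\le K_0|x-y|$, that for some $K_1>0$*
$$F(y,\lambda,p,\ell)-F(x,\lambda,p,\ell+s)\le K_1\big(|x-y|(1+|p|)+s\big)\qquad(s\ge0),$$
*and that $\gamma_R\ge\gamma>\gamma_0:=K_1(1+K_0+K_0^2/2)$ for all $R$. Then the solution has Lipschitz constant at most $K_1/(\gamma-\gamma_0)$.*

*Proof.* (a) Let $v$ be a subsolution and $w$ a supersolution, and suppose $m=\sup(v-w)>0$. Put
$$m(\varepsilon)=\sup_{x,y}\Big\{v(x)-w(y)-\frac{|x-y|^2}{2\varepsilon}\Big\}\ge m .$$
This is monotone in $\varepsilon$, so $m(2\varepsilon)-m(\varepsilon)\to0$ as $\varepsilon\to0$.

Let $(x,y)$ maximize $v(x)-w(y)-|x-y|^2/2\varepsilon-\delta\langle x\rangle$. Write $o(1)$ for terms that vanish as $\delta\to0$ with $\varepsilon$ fixed. Then
$$v(x)-w(y)-\frac{|x-y|^2}{2\varepsilon}=m(\varepsilon)+o(1).\tag{17}$$
Hence $t=|x-y|/\sqrt\varepsilon$ satisfies $t^2\le4(m(2\varepsilon)-m(\varepsilon))+o(1)$. We may assume $t\le1$, $\varepsilon\le1$ and $v(x)-w(y)\ge m/2$.

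Let $p=(x-y)/\varepsilon$ and $p'=p+\delta x/\langle x\rangle$. Maximality gives, for all $a,b$,
$$T_{p'}v(x;a)-T_pw(y;b)\le\frac{|a-b|^2}{2\varepsilon}+\frac\delta2|a|^2.\tag{18}$$
Taking $b=0$ or $a=0$ shows that Lemma 1 applies to both functions. It also gives $L_{p'}v(x)\le C_\varepsilon$ and $L_pw(y)\ge-C_\varepsilon$, uniformly for small $\delta$.

By (17) and the boundedness of $v$ and $w$,
$$\begin{aligned}v(x+a)-v(x)-w(y+b)+w(y)&\le\min\Big\{C,\ \frac{t|a-b|}{\sqrt\varepsilon}+\frac{|a-b|^2}{2\varepsilon}\Big\}+o(1)\\&\le\frac C{\sqrt\varepsilon}\min\{1,|a-b|\}+o(1).\end{aligned}\tag{19}$$
Take $a=j(x,p',z)$ and $b=j(y,p,z)$. Integrate (18) over $E_1$ and (19) over $E_2$. By (W1),
$$L_{p'}v(x)\le L_pw(y)+K_0Ct+o(1),$$
with $C$ independent of $\varepsilon$ and $\delta$.

Let $\ell=\min\{L_pw(y),C_\varepsilon\}$, so that $|\ell|\le C_\varepsilon$. Lemma 1 gives
$$F\big(x,v(x),p',\ell+K_0Ct+o(1)\big)\le0\le F(y,w(y),p,\ell).$$
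With $R=\|v\|_\infty+\|w\|_\infty$, (W2) now yields
$$\gamma_R\,m/2\le\omega_R\big(\sqrt\varepsilon\,t+t^2+Ct\big)+o(1).$$
Letting $\delta\to0$ and then $\varepsilon\to0$ gives a contradiction.

(b) We use Perron's method [I]. First, $L[\phi]$ is continuous for every bounded $\phi\in C^2$. Indeed, if $x_k\to x$, then by (W1) the jumps $j_k=j(x_k,D\phi(x_k),\cdot)$ converge in $L^2(E_1)$ and in measure on $E_2$. The integrands are bounded by $C|j_k|^2$ on $E_1$ and by $C$ on $E_2$. So the generalized dominated convergence theorem applies along a.e. convergent subsequences.

For a point $x_0$, put $\chi(x)=|x-x_0|^2/(1+|x-x_0|^2)$. Adding $\pm\delta\chi$ to a test function preserves its gradient at $x_0$ and changes $L[\phi](x_0)$ by $O(\delta)$.

Let $v$ be the supremum of all subsolutions, with semicontinuous envelopes $v^*$ and $v_*$. By (a), $c_-\le v\le c_+$.

Suppose $v^*-\phi$ has a global maximum at $x_0$. Choose subsolutions $v_k$ and points $x_k\to x_0$ with $v_k(x_k)\to v^*(x_0)$. For large $k$, the function $v_k-\phi-\delta\chi$ has a global maximum point $y_k$. Moreover $y_k\to x_0$ and $v_k(y_k)\to v^*(x_0)$. Letting $k\to\infty$ and then $\delta\to0$ in the viscosity inequalities shows that $v^*$ is a subsolution.

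Suppose $v_*$ is not a supersolution. Then some test function $\phi\le v_*$ has $\phi(x_0)=v_*(x_0)$ and $F(x_0,\phi,D\phi,L[\phi])<0$ at a point $x_0$. Choose $\delta>0$, then a ball $B$ centered at $x_0$, and then $c>0$, each sufficiently small. The function $\psi=\phi-\delta\chi+c$ then satisfies $F(x,\psi,D\psi,L[\psi])<0$ in $B$, and $\psi<v_*$ outside $B$.

A function touching $\max\{v^*,\psi\}$ from above touches either $v^*$, or $\psi$ at a point of $B$. So this maximum is a subsolution. It exceeds $v$ somewhere near $x_0$, which is a contradiction.

Thus $v_*$ is a supersolution. Part (a) gives $v^*\le v_*$ and uniqueness.

(c) Let $M=K_1/(\gamma-\gamma_0)$ and $\varphi(\xi)=M(|\xi|^2+\varepsilon^2)^{1/2}$. Suppose
$$m=\sup_{x,y}\{v(x)-v(y)-\varphi(x-y)\}>0 .$$
Repeat the argument of (a) with $w=v$, the penalty $\varphi$, and $p=D\varphi(x-y)$. Note that $|p|\le M$.

The first term on the right of (18) becomes $M|a-b|^2/\big(2(|x-y|^2+\varepsilon^2)^{1/2}\big)$. The right side of (19) becomes $\min\{C,M|a-b|\}+o(1)$. Therefore
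$$L_{p'}v(x)\le L_pv(y)+M\big(K_0+K_0^2/2\big)|x-y|+o(1).$$
The viscosity inequalities then give
$$\gamma\big(m+M|x-y|\big)\le(K_1+\gamma_0M)|x-y|+o(1)=\gamma M|x-y|+o(1),$$
which is a contradiction. So $m\le0$, and letting $\varepsilon\to0$ proves the claim. ∎

## References

[A] M. Arisawa, *Integro-differential equations with Lévy operators for degenerate jumps depending on spaces and gradients*, arXiv:1012.3069.

[BCJ] I. H. Biswas, I. Chowdhury, E. R. Jakobsen, *On the rate of convergence for monotone numerical schemes for nonlocal Isaacs' equations*, arXiv:1709.07743.

[BI] G. Barles, C. Imbert, *Second-order elliptic integro-differential equations: viscosity solutions' theory revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).

[BJ] G. Barles, E. R. Jakobsen, *Error bounds for monotone approximation schemes for parabolic Hamilton–Jacobi–Bellman equations*, Math. Comp. 76 (2007).

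[ChJ] I. Chowdhury, E. R. Jakobsen, *Precise error bounds for numerical approximations of fractional HJB equations*, arXiv:2308.16434.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

[CJ] E. Chasseigne, E. R. Jakobsen, *On nonlocal quasilinear equations and their local limits*, J. Differential Equations 262 (2017); arXiv:1503.06939.

[CLLT] A. Ciomaga, T. M. Lê, O. Ley, E. Topp, *Comparison principle for general nonlocal Hamilton–Jacobi equations with superlinear gradient*, arXiv:2409.11124.

[CS] L. A. Caffarelli, P. E. Souganidis, *A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs*, Comm. Pure Appl. Math. 61 (2008).

[DI] J. Droniou, C. Imbert, *Fractal first-order partial differential equations*, Arch. Ration. Mech. Anal. 182 (2006).

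[DSX] C. Deng, R. L. Schilling, L. Xu, *Optimal Wasserstein-1 distance between SDEs driven by Brownian motion and stable processes*, arXiv:2302.03372.

[E1] L. C. Evans, *The perturbed test function method for viscosity solutions of nonlinear PDE*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

[E2] L. C. Evans, *Adjoint and compensated compactness methods for Hamilton–Jacobi PDE*, Arch. Ration. Mech. Anal. 197 (2010).

[GMS] N. Guillen, C. Mou, A. Święch, *Coupling Lévy measures and comparison principles for viscosity solutions*, arXiv:1805.06955.

[I] H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. 55 (1987).

[JK] E. R. Jakobsen, K. H. Karlsen, *Continuous dependence estimates for viscosity solutions of integro-PDEs*, J. Differential Equations 212 (2005).

[K] N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000).

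[KL] T. Kurkinen, Q. Liu, *Quantitative stability for quasilinear parabolic equations*, arXiv:2602.12657.

[S1] *On the limit distribution for stochastic differential equations driven by cylindrical non-symmetric α-stable Lévy processes*, arXiv:2302.08693.

[S2] *Optimal rates for ergodic SDEs driven by multiplicative α-stable processes in Wasserstein-1 distance*, arXiv:2509.13014.
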